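\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}_{\mathcal{C}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\la}{\longrightarrow}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\uMap}{\underline{\mathrm{Map}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\square$\bigskip}

\title{Braided 2-categories, $\Sigma$-structures\\ and the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Breen's theorem that a braided 2-groupoid with trivial fundamental
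group is classified by a torsor with $\Sigma$-structure, and of its extension to 2-stacks. The
torsor is obtained by evaluating the $k$-invariant on $\CP^2$. Its $\Sigma$-structure and the
classification both come from comparing two presentations of the functor $\Gamma_2$ on free
abelian groups. The proof needs no pasting diagrams, no degeneration theorem and no previous
classification of $\Sigma$-structures.
\end{abstract}

\section{Introduction}

A braided groupoid with invertible objects, with $\pi_0=B$ and $\pi_1=A$, is determined by the
quadratic map $B\to A$ which sends the class of an object $X$ to its self-braiding $\tau_{X,X}$
\cite{JS}. The main result of Breen's paper \cite{Br98} is the analogue one level higher. Let $\cc$
be a braided 2-stack in groupoids with invertible objects and with homotopy sheaves $\pi_0=B$,
$\pi_1=0$, $\pi_2=A$. The 2-arrows $1\Rightarrow\tau_{X,X}$ form an $A$-torsor $\Sc$ on $B$. Breen's
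theorem states that $\Sc$ carries a $\Sigma$-structure, which is a symmetric form of the theorem of
the cube, and that the resulting invariant is the middle arrow of an exact sequence
\[
\Ext^3(B,A)\la H^5(K(B,2),A)\la \Ext^1(L\Gamma_2B,A)\la \Ext^4(B,A).
\]
It is therefore a complete invariant of 2-groupoids, and for 2-stacks it is the obstruction to a
strict Picard structure. The full statement is theorem \ref{th:main} below.

\bigskip

The argument of \cite{Br98} has three ingredients. The first is a spectral sequence for the homology
of $K(B,2)$, whose degeneration is taken from \cite{Br99} (see also \cite{BMT}). The second is the
classification of $\Sigma$-structures in \cite[\S8]{Br83}. The third is a construction of the
$\Sigma$-structure on $\Sc$ by pasting hexagon and Yang--Baxter 2-arrows. Two of the coherence
conditions for this construction are left unverified there.

We use none of the three. For a free group $G$, the chains of $K(G,2)$ in degrees $4,5,6$ give a
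presentation of $\Gamma_2G$ by generators, relations and relations among relations. The axioms of a
$\Sigma$-structure give a second one, by an elementary computation (lemma \ref{lem:cocycle}). Any two
such presentations have the same $\Ext^0$ and $\Ext^1$, so a $k$-invariant yields a torsor with
$\Sigma$-structure, and no coherence condition remains to be checked. This torsor is $\Sc$ because
the self-braiding is the Hopf map, whose cone is $\CP^2$. In the last section we show that $\Sc$ has
only one natural $\Sigma$-structure, so that any natural pasting construction must produce ours.

\bigskip

Several of the ideas are borrowed. The reduction to free groups by a simplicial resolution is already
the method of \cite{Br98,Br99}. Reading the axioms of a structured torsor as a partial resolution is
due to Grothendieck \cite[\S3]{SGA7}, and is the idea behind \cite[\S8]{Br83}. The relation of the
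Hopf map to $\Gamma_2$ goes back to Whitehead \cite{Wh}, and its relation to braids is contained in
Segal's theorem \cite{Se}. For lattices, and one degree lower, fibre sequences similar to
(\ref{eq:fib}) occur in Zhao's work on metaplectic covers \cite{Zh}. Our contribution is the proof
assembled from these ideas. We do not treat the other topics of \cite{Br98}, namely alternating
biextensions and the invariants attached to $\Gamma_3$.

\bigskip

We work with sheaves on a small site, of which sets are a special case. $A$ and $B$ denote abelian
sheaves, and $G$ always denotes a free abelian group. Complexes are graded homologically. We write
$\Map$ for the derived mapping space of complexes of sheaves, so that
$\pi_i\Map(E,A[n])=\Ext^{n-i}(E,A)$. In particular $\Map(\Z[V],A[1])$ is the groupoid of $A$-torsors
on a sheaf of sets $V$. We write $\Map_*$ for the derived pointed mapping space of simplicial
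sheaves, and $\uMap_*$ for its internal version. The hypercohomology of $K(B,2)$ is always reduced.

As in \cite{Br98}, higher groupoids are treated as homotopy types. A \emph{braided 2-stack of type
$(B,A)$} is thus a double loop object $\cc=\Omega^2Y$, where
\begin{equation}\label{eq:post}
Y\la K(B,2)\stackrel{k}{\la}K(A,5)
\end{equation}
is a pointed fibre sequence. These are classified by $k\in H^5(K(B,2),A)$. A \emph{strict Picard
structure} on $\cc$ is a lifting of $k$ to $\Map(B[2],A[5])$, which exhibits $Y$ as a complex of
abelian sheaves. Strict Picard 2-stacks are classified by $\Ext^3(B,A)$ (compare \cite[\S8]{Br94}).

\section{Quadratic maps and the homology of $K(B,2)$}

For a map $f$ between abelian groups, put
\begin{align*}
\Lambda f(x,y)&=f(x+y)-f(x)-f(y),\\
\Theta f(x,y,z)&=\Lambda f(x+y,z)-\Lambda f(x,z)-\Lambda f(y,z).
\end{align*}
The second expression is symmetric in $x,y,z$. The map $f$ is \emph{quadratic} if $\Theta f=0$ and
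$f(-x)=f(x)$, and $\gamma_2:B\to\Gamma_2B$ denotes the universal quadratic map. If $f$ is quadratic,
then $\Lambda f$ is biadditive and $\Lambda f(x,x)=2f(x)$. The quadratic maps on $G=\Z^r$ are
therefore the polynomials $\sum_{i\le j}x_ix_ja_{ij}$. Thus $\Gamma_2G$ is the dual of
$\mathrm{Sym}^2G^\vee$, with $\gamma_2(x)$ the evaluation at $x$.

We recall the definition of derived functors \cite{DP,Il}. An abelian group $N$ has a standard free
simplicial resolution $R_\bullet N$, with $R_0N=\Z[N]$ and $R_{p+1}N=\Z[R_pN]$. Its augmentation is a
homotopy equivalence of simplicial sets. Let $F$ be a functor from free abelian groups to complexes
in degrees $\ge0$. Then $LF(B)$ is the sheafification of
$U\mapsto\mathrm{Tot}\,F(R_\bullet(B(U)))$. We need two properties.

\begin{itemize}
\item[(a)] $F\mapsto LF(B)$ is exact. If $H_iF(G)=0$ for all $i<r$ and all $G$, then $H_iLF(B)=0$
for $i<r$.
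\item[(b)] Suppose that each term of $F$ is a direct summand of a finite sum of functors of the form
$N\mapsto N$ or $N\mapsto\Z[N^n]$, and that $F$ is defined on all abelian groups. Then
$LF(B)\to F(B)$ is a quasi-isomorphism.
\end{itemize}

\noindent These follow by filtering the double complex in its two directions. For (b), note that
$(R_\bullet N)^n\to N^n$ is again a homotopy equivalence. By (b), the natural map
$\Z[G]\to\Gamma_2G$, $[x]\mapsto\gamma_2(x)$, induces a map $\gamma_2:\Z[B]\to L\Gamma_2B$ in the
derived category.

Call $F$ a \emph{presentation of $\Gamma_2$} if it is given with a natural isomorphism
$H_0F(G)\simeq\Gamma_2G$, and if $H_1F(G)=0$ for all $G$.

\begin{lemma}\label{lem:pres}
If $F$ is a presentation of $\Gamma_2$, then
$\Map(L\Gamma_2B,A[1])\to\Map(LF(B),A[1])$ is an equivalence.
\end{lemma}

\begin{pf}
The kernel $F'$ of the surjection $F\to\Gamma_2$ has no homology in degrees $\le1$. By (a), neither
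has $LF'(B)$. Hence $\Map(LF'(B),A[1])$ is contractible.
\end{pf}

Let $C(B)$ be the reduced normalized chain complex of $K(B,2)$. By adjunction,
$\Map_*(K(B,2),K(A,5))=\Map(C(B),A[5])$. The $q$-simplices of $K(B,2)$ form a finite power of $B$,
so (b) applies to $C$. Taking the sum of a formal linear combination of simplices defines a map
$\epsilon:C(B)\to B[2]$.

Fix a cycle $\omega\in C_4(\Z)$ which generates $H_4(K(\Z,2))=H_4(\CP^\infty)$. We regard a section
$x$ of $B$ as a homomorphism $\Z\to B$, and define
\[
\zeta:\Z[B][4]\la C(B),\qquad [x]\longmapsto x_*\omega .
\]

\begin{lemma}\label{lem:hom}
The complex $C(G)$ has no homology in degree $0$ or in odd degrees. The map $\epsilon$ is an
isomorphism on $H_2$, and $\gamma_2(x)\mapsto x_*\omega$ defines a natural isomorphism
$\Gamma_2G\simeq H_4C(G)$.
\end{lemma}

\begin{pf}
The assertion on $H_2$ is the Hurewicz theorem. For the others we may assume, by passing to a
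filtered colimit, that $G=\Z^r$. Then $K(G,2)\simeq(\CP^\infty)^r$. Its cohomology ring is
$\mathrm{Sym}\,G^\vee$, with $G^\vee$ in degree 2, and its homology is the graded dual. If $c$ is the
fundamental class of $K(\Z,2)$ and $p\in\mathrm{Sym}^2G^\vee$, then $x^*p=p(x)c^2$. Hence
$\langle p,x_*\omega\rangle=p(x)\langle c^2,\omega\rangle$, and $\langle c^2,\omega\rangle=\pm1$.
\end{pf}

\begin{proposition}\label{pr:seq}
There is a natural fibre sequence
\begin{equation}\label{eq:fib}
\Map(B[2],A[5])\stackrel{\epsilon^*}{\la}\Map_*(K(B,2),K(A,5))
\stackrel{\sigma}{\la}\Map(L\Gamma_2B,A[1])
\end{equation}
and an exact sequence
\begin{equation}\label{eq:seq}
\begin{split}
0\to{}&\Ext^2(B,A)\to H^4(K(B,2),A)\to\Hom(L\Gamma_2B,A)\to\Ext^3(B,A)\\
&\to H^5(K(B,2),A)\stackrel{\sigma}{\la}\Ext^1(L\Gamma_2B,A)\to\Ext^4(B,A).
\end{split}
\end{equation}
The $A$-torsors $\gamma_2^*\,\sigma(k)$ and $\zeta^*k$ on $B$ are naturally isomorphic.
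\end{proposition}

\begin{pf}
Let $W$ be the complex $\cdots\to C_6\to C_5\to\ker(C_4\to C_3)$, with its last term placed in degree
0. By lemma \ref{lem:hom}, $W$ is a presentation of $\Gamma_2$, and $\epsilon$ induces a surjective
quasi-isomorphism $C(G)/W(G)[4]\to G[2]$. By (a) and (b) we obtain a cofibre sequence
\[
LW(B)[4]\la C(B)\la B[2].
\]
Apply $\Map(-,A[5])$ and $\Ext^*(-,A)$ to it, and use lemma \ref{lem:pres} to replace $LW(B)$ by
$L\Gamma_2B$. This gives (\ref{eq:fib}) and (\ref{eq:seq}). Finally, $\zeta$ factors through a
natural map $\Z[G]\to W(G)$, whose composite with $W(G)\to\Gamma_2G$ is $\gamma_2$.
\end{pf}

\section{Torsors with $\Sigma$-structure}

Let $P$ be an $A$-torsor on $B$, with fibres $P_x$. We write the contracted product additively, both
for torsors and for their sections. The formulas for $\Lambda$ and $\Theta$ then define torsors
$\Lambda(P)$ on $B^2$ and $\Theta(P)$ on $B^3$.

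\begin{definition}
A $\Sigma$-structure on $P$ consists of sections $t(x,y,z)$ of $\Theta(P)$ and $\lambda(x)$ of
$P_x-P_{-x}$ such that
\begin{align}
t(x,y,z)&=t(y,x,z)=t(x,z,y),\label{S1}\\
t(x+y,z,w)+t(x,y,w)&=t(x,y+z,w)+t(y,z,w),\label{S2}\\
t(x+y,-x,-y)-t(0,0,0)&=\lambda(x+y)-\lambda(x)-\lambda(y).\label{S3}
\end{align}
\end{definition}

In each equation the two sides are sections of canonically isomorphic torsors. Equivalently, the
equations hold identically when $t=\Theta f$ and $\lambda(x)=f(x)-f(-x)$ for a function $f$. A
\emph{trivialization} of $(P,t,\lambda)$ is a section $f$ of $P$ from which $t$ and $\lambda$ arise
in this way. We note one consequence of the axioms. Put
\begin{equation}\label{eq:v}
v(x,y,z,w)=t(x+y,z,w)-t(x,z,w)-t(y,z,w).
\end{equation}
By (\ref{S1}) and (\ref{S2}), $v(x,y,z,w)=v(y,z,x,w)$. Since $v$ is also symmetric in $x,y$ and in
$z,w$, it is symmetric in all four variables.

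This is the notion of \cite[\S\S2, 5]{Br83}, recalled in \cite[2.1--2.2]{Be}. Indeed, $t$ defines two
partial composition laws on $\Lambda(P)$. Equations (\ref{S1}) and (\ref{S2}) say that they are
commutative and associative, and the symmetry of $v$ says that they are compatible. So $t$ is a cube
structure. Equation (\ref{S3}) says that the symmetry $\lambda$ induces the canonical isomorphism
$\Lambda(P)_{-x,-y}\simeq\Lambda(P)_{x,y}$.

\begin{lemma}\label{lem:cocycle}
Let $N$ be an abelian group, and let $t:G^3\to N$ and $\lambda:G\to N$ satisfy
{\rm(\ref{S1})--(\ref{S3})}. Then there is a map $f:G\to N$ with $t=\Theta f$ and
$\lambda(x)=f(x)-f(-x)$.
\end{lemma}

\begin{pf}
Let $(e_i)$ be a basis of $G$. A symmetric 2-cocycle $G^2\to N$ defines an abelian extension of $G$
by $N$, which splits. The cocycle is therefore of the form $\Lambda g$, and the values $g(e_i)$ may
be prescribed at will.

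By (\ref{S1}) and (\ref{S2}), $t$ is a symmetric 2-cocycle in any two of its variables. We can
therefore choose functions $b(e_i,-)$, vanishing on the basis, such that
\begin{equation}\label{b2}
b(x,y+z)-b(x,y)-b(x,z)=t(x,y,z)
\end{equation}
for $x=e_i$. For each $z$, we then extend the values $b(e_i,z)$ to a function $b(-,z)$ such that
\begin{equation}\label{b1}
b(x+y,z)-b(x,z)-b(y,z)=t(x,y,z).
\end{equation}
Let $D(x)$ be the difference of the two sides of (\ref{b2}), for fixed $y,z$. By (\ref{b1}),
$\Lambda D(x,x')=v(y,z,x,x')-v(x,x',y,z)=0$. Thus $D$ is additive and vanishes on the basis, so
(\ref{b2}) holds for all $x$.

It follows that $b(x,y)-b(y,x)$ is biadditive. It vanishes on pairs of basis elements, so $b$ is
symmetric. The expression
\[
b(x+y,z)+b(x,y)=t(x,y,z)+b(x,y)+b(x,z)+b(y,z)
\]
is now symmetric in $x,y,z$, which shows that $b$ is a 2-cocycle. Hence $b=\Lambda f$ for some $f$,
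and $t=\Theta f$ by (\ref{b1}).

After subtracting the pair defined by $f$, we may assume that $t=0$. Then $\lambda$ is additive by
(\ref{S3}). The function $g(\sum x_ie_i)=\sum\binom{x_i+1}{2}\lambda(e_i)$ satisfies $\Theta g=0$ and
$g(x)-g(-x)=\lambda(x)$.
\end{pf}

\begin{proposition}\label{pr:sigma}
The groupoid of $A$-torsors on $B$ with $\Sigma$-structure is naturally equivalent to
$\Map(L\Gamma_2B,A[1])$. The underlying torsor is obtained by pulling back along $\gamma_2$.
Moreover $\Hom(L\Gamma_2B,A)=\Hom(\Gamma_2B,A)$.
\end{proposition}

\begin{pf}
The definition of a $\Sigma$-structure describes a complex $Q(B)=(Q_2\to Q_1\to Q_0)$:
\[
\Z[B^3]^{2}\oplus\Z[B^4]\oplus\Z[B^2]\stackrel{d}{\la}\Z[B^3]\oplus\Z[B]\stackrel{d}{\la}\Z[B].
\]
We name the generators of $Q_1$ by the symbols $t(x,y,z)$ and $\lambda(x)$, and $d$ sends them to
$\Theta[\,\cdot\,](x,y,z)$ and $[x]-[-x]$. The four summands of $Q_2$ correspond to the four
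equations in (\ref{S1})--(\ref{S3}), and $d$ sends a generator to the difference of the two sides of
its equation.

Attach the terms of $Q$ one at a time. A point of $\Map(Q_0,A[1])$ is a torsor $P$ on $B$. An
extension of it to $Q_1\to Q_0$ is a trivialization of its pullback to $Q_1$, that is, a pair
$(t,\lambda)$. The obstruction to extending further to $Q$ lies in the discrete group $\Hom(Q_2,A)$,
and it vanishes exactly when the axioms hold. So $\Map(Q(B),A[1])$ is the groupoid of torsors with
$\Sigma$-structure.

We have $H_0Q(B)=\Gamma_2B$ by definition. Lemma \ref{lem:cocycle}, applied to
$N=Q_1(G)/dQ_2(G)$ and the tautological pair $(t,\lambda)$, shows that the projection $Q_1(G)\to N$
factors through $d:Q_1(G)\to Q_0(G)$. Hence $H_1Q(G)=0$, and $Q$ is a presentation of $\Gamma_2$.
The first assertion now follows from lemma \ref{lem:pres} and (b). The second holds because
$Q_0\to\Gamma_2$ is the map $\gamma_2$, and the third follows by taking $\pi_1$.
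\end{pf}

\section{Braided 2-categories and the projective plane}

Let $\cc=\Omega^2Y$ be as in (\ref{eq:post}). Consider the stack of pairs $(X,s)$, where $X$ is an
object of $\cc$ and $s:1_{XX}\Rightarrow\tau_{X,X}$ is a 2-arrow. We define $\Sc$ to be its sheaf of
connected components. Since $\pi_1\cc=0$, the fibre of $\Sc\to B$ above the class of $X$ is simply the
sheaf of 2-arrows $1_{XX}\Rightarrow\tau_{X,X}$, which is a torsor under $\pi_2\cc=A$. Thus $\Sc$ is
Breen's torsor.

The universal object in a double loop space is the identity map $\iota\in\Omega^2S^2$. Its
self-braiding is a loop at $\iota\iota$. Translating this loop to the base point gives a map
$h:S^3\to S^2$. The following fact is classical.

\begin{lemma}\label{lem:hopf}
The map $h$ has Hopf invariant $\pm1$.
\end{lemma}

\begin{pf}
The Hopf invariant is the self-linking number of the framed preimage of a regular value. The identity
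loop at $\iota\iota$, translated in the same way, is null-homotopic and gives a link of self-linking
number 0. The braiding exchanges two small discs by a half turn, without rotating them. The link of
$h$ is therefore obtained from the previous one by inserting a single crossing between two parallel
strands, with the blackboard framing. This changes the self-linking number by $\pm1$.
\end{pf}

The cone $M=S^2\cup_he^4$ is thus homotopy equivalent to $\CP^2$. Choose a finite simplicial model
for $M$, a pointed map $j:M\to K(\Z,2)$ of degree one on $S^2$, and a cycle $m$ generating $H_4(M)$.
By lemma \ref{lem:hopf}, $j_*m$ generates $H_4(K(\Z,2))$. From now on we take $\omega=j_*m$. The sign
of $m$ is fixed once and for all in the next proof.

\begin{proposition}\label{pr:geom}
The $A$-torsors $\Sc$ and $\zeta^*k$ on $B$ are naturally isomorphic.
\end{proposition}

\begin{pf}
An object $X$ of $\cc$ is a pointed map $S^2\to Y$. It induces a braided functor
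$\Omega^2S^2\to\cc$ which sends $\iota$ to $X$. Hence $X\circ h$ is a translate of $\tau_{X,X}$,
naturally in $X$. Since translation is an equivalence, a 2-arrow $s$ is the same thing as a
null-homotopy of $X\circ h$, that is, an extension of $X$ to $M$. The stack of pairs $(X,s)$ is
therefore $\uMap_*(M,Y)$.

For a section $x$ of $B$, let $j_x=x_*\circ j:M\to K(B,2)$. As $M$ is simply connected with
$H_2(M)=\Z$, the map $x\mapsto j_x$ is an equivalence $B\simeq\uMap_*(M,K(B,2))$. Applying
$\uMap_*(M,-)$ to (\ref{eq:post}), we see that a pair $(X,s)$ above $x$ is a null-homotopy of
\[
k\circ j_x:M\la K(A,5).
\]
Now evaluate on $m$, that is, pass to chains and pull back along $m:\Z[4]\to\widetilde C_*(M)$. Since
$(j_x)_*m=x_*\omega$, the map $k\circ j_x$ becomes the fibre of $\zeta^*k$ at $x$, and a
null-homotopy becomes a section of this fibre. This defines a map $\Sc\to\zeta^*k$ over $B$.

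Changing $s$ by $a\in A=\pi_4Y$ changes the map $M\to Y$ by $a$ on the 4-cell. It therefore changes
the null-homotopy by the class in $H^4(M,A)$ with value $a$ on that cell, and the section by $\pm a$.
The sign depends only on orientation conventions, and is reversed on replacing $m$ by $-m$. We choose
$m$ so that it is $+$. Our map of torsors is then equivariant, and so is an isomorphism.
\end{pf}

\begin{theorem}[Breen]\label{th:main}
Let $\cc$ be a braided 2-stack of type $(B,A)$, with invariant $k$.
\begin{itemize}
\item[i)] $A$-torsors on $B$ with $\Sigma$-structure are classified by $\Ext^1(L\Gamma_2B,A)$, and
have automorphism group $\Hom(\Gamma_2B,A)$.
\item[ii)] The torsor $\Sc$ has a natural $\Sigma$-structure. Its class is the image $\sigma(k)$ of
$k$ in the exact sequence {\rm(\ref{eq:seq})}.
\item[iii)] Strict Picard structures on $\cc$ correspond, up to equivalence, bijectively to
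trivializations of the torsor with $\Sigma$-structure $\Sc$.
\item[iv)] When $A$ and $B$ are abelian groups, $\cc\mapsto\Sc$ induces an isomorphism
\[
H^5(K(B,2),A)\simeq\Ext^1(L\Gamma_2B,A)
\]
between equivalence classes of braided 2-groupoids of type $(B,A)$ and isomorphism classes of
$A$-torsors on $B$ with $\Sigma$-structure.
\end{itemize}
\end{theorem}

\begin{pf}
Part {\it i}) is proposition \ref{pr:sigma}. By that proposition, $\sigma(k)$ is a torsor with
$\Sigma$-structure, whose underlying torsor is $\gamma_2^*\,\sigma(k)$. Propositions \ref{pr:seq} and
\ref{pr:geom} identify the latter with $\zeta^*k$, and then with $\Sc$. This proves {\it ii}). By
(\ref{eq:fib}), liftings of $k$ to $\Map(B[2],A[5])$ are the same as paths from $0$ to $\sigma(k)$,
which proves {\it iii}). For abelian groups $\Ext^3$ and $\Ext^4$ vanish, so (\ref{eq:seq}) gives
{\it iv}).
\end{pf}

\begin{remark}{\rm
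One degree lower, the same argument recovers the quadratic invariant. Let a braided 1-stack be given
by a class $k'\in H^4(K(B,2),A)$, with fibre $Y'$. Its image in $\Hom(\Gamma_2B,A)$ under
(\ref{eq:seq}) is the quadratic map $x\mapsto\langle k',x_*\omega\rangle$. This value is the
obstruction to lifting $j_x$ to $Y'$. A local lifting over $S^2$ is an object $X$, and the obstruction
to extending it over the 4-cell is $X\circ h=\tau_{X,X}$. Up to sign we obtain the map of Joyal and
Street. The quadratic map and the torsor $\Sc$ are thus both given by evaluation of a $k$-invariant on
$\CP^2$.}
\end{remark}

\section{Comparison with pasting constructions}

The $\Sigma$-structure of $\Sc$ has a simple explicit description, which also shows that it is
unique. We regard $G=\Z^3$, with basis $e_1,e_2,e_3$, as a discrete braided 2-stack, of type $(G,0)$.
Let $\Phi:G\to\cc$ be a braided functor, that is, a pointed map $K(G,2)\to Y$, and let $u:G\to B$ be
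the induced homomorphism. The braiding of $G$ is the identity, so the images under $\Phi$ of the
identity 2-arrows define a section $s_\Phi$ of $u^*\Sc$.

\begin{proposition}\label{pr:unique}
Given sections $x,y,z$ of $B$, there exists locally a braided functor $\Phi:G\to\cc$ for which $u$
sends $e_1,e_2,e_3$ to $x,y,z$. For any such $\Phi$,
\begin{equation}\label{eq:formula}
t(x,y,z)=\Theta s_\Phi(e_1,e_2,e_3),\qquad \lambda(x)=s_\Phi(e_1)-s_\Phi(-e_1).
\end{equation}
Suppose that another rule assigns to braided 2-stacks of all types a pair $(t',\lambda')$ of sections
of the same torsors, compatibly with localization and with braided functors. Then
$(t',\lambda')=(t,\lambda)$. In particular $(t',\lambda')$ satisfies the axioms of a
$\Sigma$-structure.
\end{proposition}

\begin{pf}
A functor $\Phi$ inducing $u$ is a null-homotopy of $u^*k$. The complex $C(G)$ is homotopy equivalent
to its homology, which is finitely generated and free in each even degree and zero in odd degrees.
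Over an object $U$ of the site, the class of $u^*k$ therefore lies in a finite sum of copies of
$H^3(U,A)$ and $H^1(U,A)$. Hence it vanishes locally, and $\Phi$ exists locally.

Applying $\sigma$ to the null-homotopy $\Phi$ gives a trivialization of $u^*\Sc$ as a torsor with
$\Sigma$-structure. By the proof of proposition \ref{pr:geom}, its value at $g\in G$ is the pair
classified by $\Phi\circ j_g:M\to Y$, which is $s_\Phi(g)$. This proves (\ref{eq:formula}).

Finally, for the 2-stack $G$ the coefficient group is $0$, so all the torsors involved have exactly
one section. Compatibility with $\Phi$ then forces $t'$ and $\lambda'$ to be given locally by
(\ref{eq:formula}) as well.
\end{pf}

\begin{remark}{\rm
A braided functor carries a composite of structural 2-arrows to the corresponding composite.
Proposition \ref{pr:unique} therefore applies to any pasting scheme of the kind used in \cite{Br98}
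which defines sections $t'$ and $\lambda'$. The coherence conditions for such a scheme hold
automatically, and the $\Sigma$-structure it defines has class $\sigma(k)$.}
\end{remark}

\end{document}
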